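\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\DeclareMathOperator{\Li}{Li}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\MM{\mathcal{M}}

\title{Classification of trigonometric $\vee$-systems\\ with positive multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trigonometric $\vee$-systems are the configurations of covectors behind trigonometric solutions of the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations. We classify those with positive multiplicities, in every rank. The irreducible systems of rank at least two are the restrictions of two classical series, of $E_6$, $E_7$, $E_8$, and of six exceptional families, one of which appears to be new. We also find all the corresponding solutions of the WDVV equations, allowing an arbitrary cubic part.
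\end{abstract}

\section{Introduction}
For a function $F$ of $N$ variables, let $F_i$ be the matrix with entries $\partial_i\partial_r\partial_sF$. The WDVV equations \cite{D} read
\begin{equation}\label{wdvv}
F_i\eta^{-1}F_j=F_j\eta^{-1}F_i,\qquad 1\le i,j\le N,
\end{equation}
where $\eta=F_N$ is required to be constant and non-degenerate.

Let $V$ be a real vector space of dimension $n=N-1$, and put $E=V^*$. A \emph{configuration} of rank $n$ is a finite spanning set $R=-R\subset E\setminus\{0\}$ of \emph{roots}, with a \emph{multiplicity} function $c\colon R\to\RR_{>0}$ such that $c(-\alpha)=c(\alpha)$. It is \emph{reducible} if $R\subset E_1\cup E_2$ for a non-trivial decomposition $E=E_1\oplus E_2$. Two configurations are \emph{equivalent} if they differ by a linear isomorphism and a rescaling of $c$. We write $R_+$ for the roots which are positive on a fixed generic vector. A trigonometric solution of (\ref{wdvv}) is one of the form
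\begin{equation}\label{ansatz}
F(x,y)=K(x,y)+\sum_{\alpha\in R_+}c(\alpha)f(\alpha(x)),\qquad f(z)=\frac16z^3-\frac14\Li_3(e^{-2z}).
\end{equation}
Here $x\in V\otimes\CC$, the last coordinate is $y$, and $K$ is a complex cubic form. Note that $f'''(z)=\coth z$.

The \emph{canonical form} $G=\sum_{\alpha\in R_+}c(\alpha)\,\alpha\otimes\alpha$ on $V$ defines a dual Euclidean form $(\cdot,\cdot)$ on $E$. For $\alpha\in R$, an \emph{$\alpha$-string} is a set $R\cap(\beta+\ZZ\alpha)$ with $\beta\in R\setminus\RR\alpha$.

\begin{dfn}\cite{F}
A configuration $(R,c)$ is a \emph{trigonometric $\vee$-system} if
\begin{equation}\label{S}
\sum_{\beta\in S}c(\beta)(\alpha,\beta)=0\qquad\text{for all $\alpha\in R$ and all $\alpha$-strings $S$.}
\end{equation}
\end{dfn}

\noindent In \cite{F} the multiplicities may be complex, and the roots lie in a lattice. In this paper multiplicities are positive, and no lattice is assumed.

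This notion is the trigonometric counterpart of Veselov's $\vee$-systems \cite{V}, which describe rational solutions. Solutions (\ref{ansatz}) for root systems were found by Martini and Hoevenaars \cite{MH}, and they describe the equivariant quantum cohomology of ADE resolutions \cite{BG}. Feigin \cite{F} showed that a trigonometric $\vee$-system gives a solution if it satisfies one additional condition, and he classified the systems with at most five covectors. Further examples come from the deformed root systems of Sergeev and Veselov \cite{SV}, from Pavlov's work \cite{P}, and from the restrictions and planar families of Alkadhem and Feigin \cite{AF}. Feigin, Kaminski and Strachan \cite{FKS} obtained solutions of types $A_n$ and $BC_n$ as Legendre transforms of the rational solutions of \cite{CV}, and found a larger $A_n$-type family with extra cubic terms. The question of which other trigonometric solutions exist has remained open. For comparison, de Borbon, Panov and Veselov \cite{BPV} recently classified real rational $\vee$-systems of rank three with at most $27$ covectors.

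We answer this question for positive multiplicities. A configuration is a trigonometric $\vee$-system exactly when its irreducible components are, and (\ref{S}) is empty in rank one. The remaining cases are covered by the following theorem, whose families are written out in Section \ref{sn.fam}.

\begin{thm}\label{main}
Up to equivalence, the irreducible trigonometric $\vee$-systems of rank at least two with positive multiplicities are exactly the systems
\begin{gather*}
A_n(m),\quad BC_n(m;r,s),\quad E_6,\quad E_7,\quad E_8,\quad F_4(p,q),\quad G_2(p,q),\\
D_3(k_1,k_2,k_3),\quad G_3(k),\quad AB_4(k),\quad AA_4(k)
\end{gather*}
and their restrictions of rank at least two. In rank at least $5$ there are only the two classical series and $13$ isolated systems of type $E$. In rank at least $9$ there are only the two classical series.
\end{thm}

We then determine every solution of the form (\ref{ansatz}) with $R$ irreducible and $n\ge2$; see Theorem \ref{sol}. The additional condition of \cite{F} turns out to be automatic. Up to a linear change of $y$, the cubic form $K$ is unique except in type $A_n$, where one gets precisely the family of \cite{FKS}.

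As an example, the system $AA_4(k)$ gives the solution
\begin{multline}\label{eg}
F=-\frac{y^3}{k(k+1)}+y\sum_{i=1}^3\Big(x_i^2+\frac{z_i^2}{k}\Big)+\sum_{i,j=1}^3f(x_i+z_j)\\
+\frac{2k-1}{3}\sum_{i<j}f(x_i-x_j)+\frac{2-k}{3k}\sum_{i<j}f(z_i-z_j),
\end{multline}
where $\sum x_i=\sum z_i=0$. At $k=1$ it comes from a restriction of $E_6$. We have not found this deformation, or its rational limit, in the literature.

The first step of the proof shows that $R\cup\{0\}$ is a generalised root system in the sense of Dimitrov and Fioresi \cite{DF}. We can then use the classification of such sets by Cuntz and M\"uhlherr \cite{CM}, which rests on the computer-assisted classification of finite Weyl groupoids \cite{CH}. This determines $R$ only up to a linear map. The second step finds the forms and the multiplicities by reducing both problems to rank two. Positivity is essential in the first step, and we do not settle the case of complex multiplicities.

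Section \ref{sn.fam} describes restrictions and the families in Theorem \ref{main}. Section \ref{sn.grs} makes the link with generalised root systems. Sections \ref{sn.cl}, \ref{sn.two} and \ref{sn.high} treat classical systems, exceptional systems of rank two, and exceptional systems of higher rank. In Section \ref{sn.sol} we return to the WDVV equations.

\section{Multi-parameter trigonometric $\vee$-systems}\label{sn.fam}
We first show that the form in (\ref{S}) need not be prescribed. The argument is the same as in the rational case \cite{FV2}.

\begin{lem}\label{form}
Let $(R,c)$ be irreducible. If (\ref{S}) holds with a complex symmetric bilinear form $B$ in place of $(\cdot,\cdot)$, then $B$ is a multiple of $(\cdot,\cdot)$.
\end{lem}
\begin{proof}
Let $L(\xi)=\sum_{\beta\in R}c(\beta)B(\xi,\beta)\beta$. For $\alpha\in R$, each $\alpha$-string contributes zero to $L(\alpha)$ modulo $\alpha$. So every root is an eigenvector of $L$, and $L$ is a scalar by irreducibility. Since $L=2GB$, the claim follows.
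\end{proof}

Call a Euclidean form on $E$ \emph{admissible} for $R$ if (\ref{S}) holds with this form for some positive $c$. Until Section \ref{sn.sol}, $(\cdot,\cdot)$ need not have the canonical normalisation. For a given form, let $\MM(R)$ be the vector space of all even functions $c\colon R\to\RR$ satisfying (\ref{S}).

Let $U\subset E$ be spanned by roots. The \emph{restriction} $R/U$ consists of the non-zero images of roots in $E/U$. The multiplicity of such an image is the sum of $c$ over its preimages. We identify $E/U$ with $U^\perp$, and so give it the induced form. The following lemma is essentially in \cite{AF}.

\begin{lem}\label{res}
Restriction maps $\MM(R)$ to $\MM(R/U)$. In particular, restrictions of trigonometric $\vee$-systems are trigonometric $\vee$-systems.
\end{lem}
\begin{proof}
We may assume that $U=\RR\delta$ with $\delta\in R$. Let $\bar\alpha\ne0$ be the projection of $\alpha\in R$. The preimage in $R$ of an $\bar\alpha$-string is a union of $\alpha$-strings, and also a union of $\delta$-strings. So the sum of $c(\beta)\beta$ over it is orthogonal to $\alpha$ and $\delta$, and hence to $\bar\alpha$. Finally, the canonical form of the restriction is the restriction of $G$ to $\ker\delta$, which is dual to the induced form.
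\end{proof}

We now define the families, listing the roots up to sign. For $E_6,E_7,E_8$ we take $c=1$. In $F_4(p,q)$ and $G_2(p,q)$, long and short roots have multiplicities $p>0$ and $q>0$ respectively.

For the classical series \cite{AF,P}, let $(e_i,e_j)=\delta_{ij}/m_i$ with $m_i>0$. The system $A_n(m)$ is given by
\[
c(e_i-e_j)=m_im_j,\qquad 0\le i<j\le n.
\]
The system $BC_n(m;r,s)$ is given by
\[
c(e_i\pm e_j)=m_im_j,\qquad c(e_i)=rm_i,\qquad c(2e_i)=\tfrac12m_i(m_i+s),
\]
where $1\le i,j\le n$, $i\neq j$, $r\ge0$ and $m_i+s\ge0$. Roots of multiplicity zero are omitted, and the reducible case $R=\{\pm e_1\pm e_2\}$ is excluded.

The system $D_3(k_1,k_2,k_3)$ has an orthogonal basis with $|e_i|^2=k_i$, and
\[
c\big(\tfrac12(e_1\pm e_2\pm e_3)\big)=1,\qquad c(e_i)=\frac{k_1+k_2+k_3-2k_i}{2k_i}>0.
\]
The system $AB_4(k)$, $1<k<3$, has an orthogonal basis with $|e_i|^2=1$ for $i\le3$ and $|e_4|^2=k$. For $i,j\le3$,
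\begin{gather*}
c\big(\tfrac12(e_1\pm e_2\pm e_3\pm e_4)\big)=1,\\
c(e_i)=\frac{k+1}2,\qquad c(e_i\pm e_j)=\frac{k-1}4,\qquad c(e_4)=\frac{3-k}{2k}.
\end{gather*}
For the last two families, let $e_1+e_2+e_3=0$ and $|e_i|^2=2$. The system $G_3(k)$, $1<k<2$, involves a vector $d$ orthogonal to the $e_i$, with $|d|^2=k$:
\begin{gather*}
c(e_i\pm d)=1,\qquad c(e_i)=k+1,\qquad c(e_i-e_j)=\frac{k-1}3,\\
c(d)=\frac{2(k+1)}k,\qquad c(2d)=\frac{2-k}{2k}.
\end{gather*}
The system $AA_4(k)$, $\frac12<k<2$, involves vectors $d_1,d_2,d_3$ orthogonal to the $e_i$, with $d_1+d_2+d_3=0$ and $|d_i|^2=2k$:
\[
c(e_i+d_j)=1\ \ (\text{all }i,j),\qquad c(e_i-e_j)=\frac{2k-1}3,\qquad c(d_i-d_j)=\frac{2-k}{3k}.
\]
The families $D_3$, $G_3$ and $AB_4$ are the deformed root systems of the exceptional Lie superalgebras \cite{SV,FV}.

\begin{prop}\label{exist}
All of these configurations are trigonometric $\vee$-systems. For $G_3$, $AB_4$ and $AA_4$, the formulas define an element of $\MM(R)$ for every $k>0$.
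\end{prop}
\begin{proof}
By Lemma \ref{form} we may use the forms given above. Suppose that the reflection in $\alpha$ preserves $R$ and $c$, and that $2(\alpha,\beta)/|\alpha|^2\in\ZZ$ for all $\beta\in R$. Then it reverses each $\alpha$-string, so (\ref{S}) holds for $\alpha$. This covers $E_n$, $F_4$ and $G_2$.

In the classical series it leaves, up to sign changes, the roots $e_i-e_j$. Their strings are single orthogonal roots or, up to sign, the intersections of $R$ with
\begin{equation}\label{clstr}
\{e_i\pm e_l,\ e_j\pm e_l\},\qquad\{e_i,e_j\},\qquad\{2e_i,\ e_i+e_j,\ 2e_j\}.
\end{equation}
For these (\ref{S}) is immediate. In each of the other four families it leaves a single orbit of roots, with the representative $\gamma$ below. Up to sign and permutations of indices, the $\gamma$-strings other than single orthogonal roots are the following pairs $\{\beta,\beta-\gamma\}$:
\[
\begin{array}{l|l|l}
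 & \gamma & \beta\\ \hline
D_3 & \frac12(e_1+e_2+e_3) & e_1\\
AB_4 & \frac12(e_1+e_2+e_3+e_4) & e_1,\ e_1+e_2,\ e_4\\
G_3 & e_1+d & e_1,\ -e_2,\ e_1-e_2,\ 2d\\
AA_4 & e_1+d_1 & e_1-e_2,\ d_1-d_2,\ -e_2-d_2
\end{array}
\]
Substitution gives $c(\beta)(\beta,\gamma)=c(\gamma-\beta)(\gamma-\beta,\gamma)$ in each case.
\end{proof}

\section{Relation to generalised root systems}\label{sn.grs}
In Sections \ref{sn.grs}--\ref{sn.high}, $R$ is the set of roots of an irreducible trigonometric $\vee$-system $(R,c)$ of rank $n\ge2$.

\begin{dfn}\cite{DF}
A finite spanning subset $\Delta$ of a Euclidean space is a \emph{generalised root system} if the following hold for all $\alpha,\beta\in\Delta$. If $(\alpha,\beta)<0$ then $\alpha+\beta\in\Delta$. If $(\alpha,\beta)>0$ then $\alpha-\beta\in\Delta$. If $(\alpha,\beta)=0$ then $\alpha+\beta\in\Delta$ if and only if $\alpha-\beta\in\Delta$.
\end{dfn}

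\begin{lem}\label{obtuse}
If $\alpha,\beta\in R$ are not collinear and $(\alpha,\beta)<0$, then $\alpha+\beta\in R$.
\end{lem}
\begin{proof}
Take a counterexample with $|\alpha|^2+|\beta|^2$ maximal, and assume that $|\beta|\le|\alpha|$. Then $|(\alpha,\beta)|<|\alpha|^2$. The sum (\ref{S}) over the $\alpha$-string through $\beta$ has a negative term, so it has a positive one. Hence there is a least integer $k\ge1$ with $\gamma=\beta+k\alpha\in R$, and $k\ge2$ by assumption. We have
\[
(\gamma,\alpha)>0,\qquad|\gamma|^2-|\beta|^2=k\big(2(\alpha,\beta)+k|\alpha|^2\big)>0.
\]
By maximality, the lemma holds for the pair $\gamma,-\alpha$. So $\beta+(k-1)\alpha\in R$, contrary to the choice of $k$.
\end{proof}

\begin{lem}\label{coll}
If $\alpha=a\delta$ and $\beta=b\delta$ are roots, where $|\delta|=1$ and $a>b>0$, then $\alpha-\beta\in R$.
\end{lem}
\begin{proof}
By irreducibility, some root $\gamma\notin\RR\delta$ has $x=(\gamma,\delta)>0$. Choose one whose distance $\rho$ from $\RR\delta$ is maximal. By Lemma \ref{obtuse}, $\gamma-\alpha$ and $\gamma-\beta$ are roots. If their scalar product $\rho^2+(x-a)(x-b)$ is positive, then their difference is a root, as required.

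Otherwise $b<x<a$ and $\rho^2<x(a-x)$. Since $(\gamma-\beta,\alpha)>0$, the vector $\gamma-\alpha-\beta$ is a root. Moreover,
\[
(\gamma,\gamma-\alpha-\beta)<(\gamma,\gamma-\alpha)=\rho^2-x(a-x)<0.
\]
So $2\gamma-\alpha$ and $2\gamma-\alpha-\beta$ are roots. Both lie at distance $2\rho$ from $\RR\delta$, and at least one is not orthogonal to $\delta$. This root or its negative contradicts the choice of $\gamma$.
\end{proof}

\begin{thm}\label{grs}
For every admissible form, $R\cup\{0\}$ is a generalised root system.
\end{thm}
\begin{proof}
Lemmas \ref{obtuse} and \ref{coll} give the first two axioms. Let $\alpha,\beta\in R$ be orthogonal with $\alpha+\beta\in R$. The sum (\ref{S}) over the $\alpha$-string through $\beta$ has a positive term, so $\beta-k\alpha\in R$ for some $k\ge1$. Applying Lemma \ref{obtuse} $k-1$ times gives $\beta-\alpha\in R$. The converse follows on replacing $\alpha$ by $-\alpha$.
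\end{proof}

Let $\Phi$ be an irreducible reduced crystallographic root system, and let $J$ be a set of simple roots. We write $\Phi/J$ for the restriction along the span of $J$, and call it a \emph{quotient}. Every subspace spanned by roots is conjugate to such a span. We usually specify $J$ by its type and number the nodes as in \cite{B}. A tilde marks short roots. Where a type occurs twice in $E_7$, a single prime marks the class which lies in $E_6$.

\begin{thm}[{\cite[Theorem 1.1]{CM}; rank two is due to \cite{DF}}]\label{cm}
Every irreducible generalised root system of rank at least two is mapped by a linear isomorphism onto $(\Phi/J)\cup\{0\}$ for some $\Phi$ and $J$.
\end{thm}

Thus we may take $R=\Phi/J$. In particular, $R$ generates a lattice. All restrictions of $R$ are irreducible, since the highest root of $\Phi$ involves every simple root.

The isomorphism in Theorem \ref{cm} need not preserve the form, so we still have to find the admissible forms and the spaces $\MM(R)$. We call $R$ \emph{rigid} if all its admissible forms are proportional. Two observations will be used repeatedly.

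First, call two roots \emph{unlinked} if neither their sum nor their difference lies in $R\cup\{0\}$. By Theorem \ref{grs}, unlinked roots are orthogonal for every admissible form; this device is also used in \cite{CM}.

Second, call $\beta$ and $\beta'$ \emph{tied} if $\{\beta,\beta'\}$ or $\{\beta,-\beta'\}$ is a string with two elements. For an admissible form, both scalar products in (\ref{S}) are then non-zero. So for every $c\in\MM(R)$ the values $c(\beta)$ and $c(\beta')$ determine each other. Two non-collinear roots are tied whenever their sum or difference is a vertex $\theta$ of the convex hull of $R$. Indeed, some linear function equals $1$ at $\theta$ and takes values in $(-1,1)$ on $R\setminus\{\pm\theta\}$, so $\theta$-strings have at most two elements.

\section{Systems of classical type}\label{sn.cl}
The quotients of root systems of types $A$, $B$, $C$, $D$ are $A_n$ and the sets
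\begin{equation}\label{bcd}
D_n\cup\{\pm2e_i:i\in I\},\qquad B_n\cup\{\pm2e_i:i\in I\},\qquad I\subset\{1,\dots,n\}.
\end{equation}
We call $R$ \emph{classical} if it is linearly isomorphic to one of these.

\begin{prop}\label{classical}
If $R$ is classical, then $(R,c)$ is equivalent to $A_n(m)$, $BC_n(m;r,s)$ or $D_3(k_1,k_2,k_3)$.
\end{prop}
\begin{proof}
Case 1: $R=A_n$. Roots $e_i-e_j$ and $e_l-e_p$ with four distinct indices are unlinked. So for distinct $i,j,l$ the number $g_i=(e_i-e_j,e_i-e_l)$ depends only on $i$. The first string in (\ref{clstr}) gives $c(e_i-e_l)g_i=c(e_j-e_l)g_j$. Since $g_i+g_j=|e_i-e_j|^2$, all $g_i$ are positive. It follows that $c(e_i-e_j)g_ig_j$ is constant, and we take $m_i=1/g_i$.

Case 2: $R=D_3\cup\{\pm2e_1\}$. In the basis $2e_1$, $e_2+e_3$, $e_2-e_3$ this is the root set of $D_3(k_1,k_2,k_3)$. The three basis vectors are pairwise unlinked, hence orthogonal. Their strings show that the remaining roots have equal multiplicities. The strings in the proof of Proposition \ref{exist} then determine $c$.

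Case 3: the other sets (\ref{bcd}). We have $D_3\cong A_3$, $D_2\cup\{\pm2e_1\}\cong A_2$ and $B_2\cong C_2$. So we may assume that $n\ge4$; or that $n=3$ and at least two coordinate axes contain roots; or that $n=2$, $2e_1\in R$ and the second axis contains a root. We then have, respectively, the following unlinked pairs: $e_i\pm e_j$ and $e_l\pm e_p$; a root on the $i$th axis and $e_j\pm e_l$; $2e_1$ and a root on the second axis. Hence the $e_i$ are orthogonal. Put $m_i=|e_i|^{-2}$.

For $n\ge3$, the first strings in (\ref{clstr}) and their sign changes show that $c(e_i\pm e_j)/(m_im_j)$ is constant. For $n=2$ the same follows from the $2e_1$-string through $e_1+e_2$. Rescale $c$ so that this constant is $1$, and extend $c$ by zero. The other two strings in (\ref{clstr}) say that $c(e_i)/m_i$ and $2c(2e_i)/m_i-m_i$ do not depend on $i$. These numbers are $r$ and $s$.
\end{proof}

\section{Exceptional systems of rank two}\label{sn.two}
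Fix a basis $u,v$ of the plane, and in this section write $(x,j)$ for the vector $xu+jv$. Let $[a;b_1,\dots,b_l]$ denote the set consisting of $\pm(1,0),\dots,\pm(a,0)$ and the rows
\[
\pm(x,j),\qquad x=-\tfrac{b_j-1}2,\ -\tfrac{b_j-1}2+1,\ \dots,\ \tfrac{b_j-1}2,\qquad 1\le j\le l.
\]
The quotients of rank two were computed in \cite[Section 5]{DF}. They are obtained from the root tables in \cite{B} by deleting the coefficients at $J$. The quotients
\[
F_4/B_2,\ \ E_6/A_1A_3,\ \ E_6/A_4,\ \ E_6/D_4,\ \ E_7/A_5',\ \ E_7/A_1D_4,\ \ E_7/D_5,\ \ E_8/D_6
\]
are classical. The other exceptional quotients form the twelve sets in the first two columns of Table \ref{tab}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|c|c}
$R$ & quotients & unlinked pair & $\tau$ & $\dim\MM(R)$\\ \hline
$[1;4,1]$ & $G_2$, $F_4/\tilde A_2$, $E_6/A_2^2$, $E_7/A_5''$, $E_8/E_6$ & $(\frac32,1),(-\frac12,1)$ & $\frac34$ & 2\\
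$[2;4,3]$ & $F_4/A_2$, $E_7/A_1^3A_2$, $E_8/A_2D_4$ & $(\frac32,1),(-1,2)$ & $\frac34$ & 2\\
$[2;5,1]$ & $F_4/A_1\tilde A_1$, $E_7/A_1^2A_3$, $E_8/A_1D_5$ & $(2,1),(-1,1)$ & $2$ & 2\\ \hline
$[2;4]$ & $E_6/A_1^2A_2$, $E_7/A_1A_4$ & & & 1\\
$[2;4,1]$ & $E_7/A_2A_3$, $E_8/A_6$ & & & 1\\
$[3;5,1]$ & $E_8/A_1A_5$ & & & 1\\ \hline
$[3;5]$ & $E_7/A_1A_2^2$ & $(2,1),(-2,1)$ & $4$ & 1\\
$[3;6,1]$ & $E_8/A_2A_4$ & $(\frac52,1),(-\frac32,1)$ & $\frac{15}4$ & 1\\
$[4;7,1]$ & $E_8/A_1A_2A_3$ & $(3,1),(-2,1)$ & $6$ & 1\\
$[2;5,3]$ & $E_8/A_3^2$ & $(2,1),(-1,2)$ & $1$ & 1\\
$[2;6,3]$ & $E_8/A_1^2A_4$ & $(\frac52,1),(-\frac12,1)$ & $\frac54$ & 1\\
$[3;5,5,1]$ & $E_8/A_1^2A_2^2$ & $(2,2),(-1,1)$ & $1$ & 1
\end{tabular}
\caption{The non-classical root sets of rank two.}\label{tab}
\end{table}

Normalise an admissible form by $|u|^2=1$. Except in $[2;4]$, the roots $(a,0)$ and $(0,l)$ are unlinked. So $u\perp v$, and the form is determined by $\tau=|v|^2$. In nine cases the unlinked pair shown in the table fixes $\tau$, so these nine sets are rigid.

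\begin{lem}\label{dim2}
For every admissible form, $\dim\MM(R)$ is at most the number in Table \ref{tab}.
\end{lem}
\begin{proof}
Let $c\in\MM(R)$ and put $c_x=c(x,1)$.

Case 1: $R=[a;b,1]$ or $[3;5]$. We have $c_{-x}=c_x$, by the $(0,2)$-strings in the first case and by the $(2,0)$-strings in the second. The root $(\frac{b-1}2,1)$ is a vertex. So each $(j,0)$, and $(0,2)$ if present, is tied to a root of the first row. Hence $c$ is determined by the $c_x$ with $x\ge0$. This settles $[1;4,1]$. The $(j,0)$-strings give the following relations:
\[
\begin{array}{ll}
{[2;4,1]}: & c_{1/2}=3c_{3/2};\\
{[3;5]},\ {[3;5,1]}: & c_1=2c_2;\\
{[3;6,1]}: & c_{1/2}=5c_{5/2},\quad 3c_{3/2}=c_{1/2}+5c_{5/2};\\
{[4;7,1]}: & c_1=2c_2=3c_3.
\end{array}
\]
It remains to determine $c_0$ when $b$ is odd. For $b=5$ we use the $(1,1)$-string $\{(0,-1),(1,0),(2,1)\}$, noting that $(1,0)$ is tied to $(1,1)$. For $b=7$ we use the $(2,1)$-string $\{(0,-1),(2,0)\}$, noting that $(2,0)$ is tied to $(1,1)$. In particular, for $[2;5,1]$ the function $c$ is determined by $c_1$ and $c_2$.

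Case 2: $R=[2;4]$, $[2;4,3]$, $[2;5,3]$ or $[2;6,3]$. Consecutive roots in each of the following chains are tied:
\[
\begin{array}{ll}
{[2;4]}: & (2,0),\ (\frac12,1),\ (1,0)\quad\text{and}\quad(\frac12,1),\ (-\frac32,1);\\[2pt]
{[2;4,3]}: & (2,0),\ (1,2)\quad\text{and}\quad(0,2),\ (1,0),\ (\frac12,1),\ (-\frac32,1);\\[2pt]
{[2;5,3]}: & (1,2),\ (2,0),\ (0,1),\ (1,1),\ (1,0),\ (0,2),\ (2,1);\\[2pt]
{[2;6,3]}: & (1,2),\ (2,0),\ (\frac12,1),\ (-\frac32,1),\ (1,0),\ (0,2),\ (\frac52,1).
\end{array}
\]
In all but one step the sum or difference is a vertex. The exception, in $[2;4,3]$, comes from the $(\frac32,1)$-string $\{(1,0),(-\frac12,-1)\}$. These chains and their mirror images under $x\mapsto-x$ contain all roots up to sign. They form two connected classes for $[2;4,3]$, and one in the other cases.

Case 3: $R=[3;5,5,1]$. The vertices are $(\pm3,0)$, $(\pm2,\pm2)$ and $(0,\pm3)$. So $(1,2)$ is tied to $(1,0)$, $(3,0)$, $(-1,1)$ and $(-2,2)$, while $(2,1)$ is tied to $(-2,2)$, $(0,1)$ and $(0,3)$. Together with the mirror images, this connects all roots except the tied pair $(2,0)$, $(0,2)$. The $(2,1)$-string $\{(2,0),(0,-1),(-2,-2)\}$ determines $c(2,0)$.
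\end{proof}

\begin{prop}\label{rank2}
Theorem \ref{main} holds in rank two.
\end{prop}
\begin{proof}
By Proposition \ref{classical} we may assume that $R$ is in Table \ref{tab}. The last six sets are rigid with $\dim\MM(R)=1$, so they carry only the restrictions of $E_7$ and $E_8$.

The first three sets are also rigid, and the proof of Lemma \ref{dim2} shows that $c$ is determined by two of its values. For $G_2(p,q)$ these are $c_{3/2}=p$ and $c_{1/2}=q$. For $F_4(p,q)/A_2$ they are $c(2,0)=3p$ and $c(0,2)=q$. For $F_4(p,q)/A_1\tilde A_1$ they are $c_2=2p$ and $c_1=2q$. So all positive values are attained.

For the middle three sets it is enough to realise every admissible form. Let $R=[2;4,1]$. Applying Theorem \ref{grs} to $(\frac32,1)$ and each of $(-\frac12,1)$, $(-\frac32,1)$ gives $\frac34<\tau<\frac94$. The restriction of $AB_4(k)$ along $e_1-e_2$ and $e_2-e_3$ has this root set, with $u=\frac13(e_1+e_2+e_3)$, $v=\frac12e_4$ and $\tau=\frac34k$.

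Let $R=[3;5,1]$. Using $(2,1)$ and each of $(-1,1)$, $(-2,1)$ gives $2<\tau<4$. The restriction of $G_3(k)$ along $e_2-e_3$ has this root set, with $u=\frac12e_1$, $v=d$ and $\tau=2k$.

Let $R=[2;4]$, $\beta=(-\frac32,1)$ and $\sigma=(\beta,u)$. The roots $\beta$ and $\beta+3u$ are unlinked, so $|\beta|^2=-3\sigma$, and $\sigma$ determines the form. The two $2u$-strings in the first row give $-2<\sigma<-1$. The restriction of $AA_4(k)$ along $e_2-e_3$ and $d_2-d_3$ has this root set, with $u=\frac12(e_1+d_1)$, $\beta=-\frac32d_1$ and $\sigma=-3k/(k+1)$.

In each of the three cases, the range of $k$ covers the whole interval.
\end{proof}

\section{Exceptional systems of higher rank}\label{sn.high}
Let $n\ge3$. The next two lemmas reduce the form and the multiplicities to lower rank.

\begin{lem}\label{three}
If $R/\RR\alpha$ is rigid for three pairwise non-collinear roots $\alpha$, then $R$ is rigid.
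\end{lem}
\begin{proof}
Let $Q,Q'$ be the quadratic forms on $V$ dual to two admissible forms. By Lemma \ref{res}, they are proportional on each of the three hyperplanes $\ker\alpha$. Any two of these hyperplanes share a non-zero vector, so the factor $\lambda$ is the same for all three. Then $Q-\lambda Q'$ vanishes on three distinct hyperplanes, and so it is zero.
\end{proof}

\begin{lem}\label{inj}
For every admissible form and every $\delta\in R$, the map $\MM(R)\to\MM(R/\RR\delta)$ is injective.
\end{lem}
\begin{proof}
Suppose that $c\ne0$ lies in the kernel, and let $U$ be the span of its support. If $\alpha\in R\setminus U$ and $c(\beta)\ne0$, then the $\alpha$-string through $\beta$ meets $U$ only in $\beta$. So (\ref{S}) gives $\alpha\perp\beta$. Hence $R\subset U\cup U^\perp$, and $U=E$ by irreducibility.

Rescale the form so that $|\delta|=1$. For $0\ne\xi\in\delta^\perp$ define
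\[
g_\xi(s)=\sum_{x:\ \xi+x\delta\in R}c(\xi+x\delta)e^{xs}.
\]
We have $g_\xi(0)=0$ by assumption, and $g_\xi'(0)=0$ by (\ref{S}) for $\delta$. So if $g_\xi\ne0$, there are at least three roots of the form $\xi+x\delta$.

The set $\Sigma=\{\xi:g_\xi\ne0\}$ spans $\delta^\perp$, which has dimension at least two. Choose a longest $\xi\in\Sigma$, and a coset of $\ZZ\xi$ which meets $\Sigma$ and does not lie in $\RR\xi$. Two of its points which differ by $j\xi$ with $|j|\ge2$ cannot both have length at most $|\xi|$. So the coset meets $\Sigma$ inside a pair $\{\zeta,\zeta+\xi\}$. Put $g=g_\zeta$ and $h=g_{\zeta+\xi}$; they are not both zero.

Let $\alpha=\xi+a\delta\in R$. Multiply (\ref{S}) for the coset $\zeta+x\delta+\ZZ\alpha$ by $e^{xs}$, and sum over $x$. This gives
\begin{equation}\label{gen}
(\xi,\zeta)g+ag'+e^{-as}\big((\xi,\zeta+\xi)h+ah'\big)=0,
\end{equation}
for at least three values of $a$. Write $g=g_0s^k+\dots$ and $h=h_0s^k+\dots$, where $k\ge2$ and $(g_0,h_0)\ne(0,0)$. The coefficient of $s^{k-1}$ in (\ref{gen}) is $ak(g_0+h_0)$, so $h_0=-g_0\ne0$. The coefficient of $s^k$ is a quadratic polynomial in $a$ with leading coefficient $-kh_0$. It cannot have three zeros, a contradiction.
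\end{proof}

We divide the exceptional quotients of rank at least three into four groups. The identifications are again read off from the root tables; see also \cite[Section 6]{DF} and \cite[Table 1]{CM}.
\begin{itemize}
\item[(a)] The sets $E_6/A_3$ and $E_7/D_4$, which are classical.
\item[(b)] The quotients of $F_4$. Since $E_7/(A_1^3)''\cong E_8/D_4\cong F_4$, these include $E_7/J$ for $J=(A_1^3)'',A_1^4,(A_1A_3)''$ and $E_8/J$ for $J=D_4,A_1D_4,D_5$.
\item[(c)] The sets $E_6/A_2$, $E_7/A_3$, $E_8/A_5$, $E_7/(A_1A_3)'$ and $E_6/A_1A_2\cong E_7/A_4$. The first three are the root sets of $AA_4$, $AB_4$ and $G_3$, as one sees from the subsystems $A_2^3\subset E_6$, $A_1A_3^2\subset E_7$ and $A_1A_2A_5\subset E_8$. The last two are the restrictions of $AB_4$ along $e_1-e_2$ and of $AA_4$ along $d_2-d_3$.
\item[(d)] All other quotients of $E_6$, $E_7$, $E_8$. Among these, $E_6/A_1^3$ is obtained from $G_3$ by omitting the roots $e_i-e_j$, and $E_7/A_2^2$ by omitting $\pm2d$.
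\end{itemize}

\begin{lem}\label{rigid}
The sets in groups (b) and (d) are rigid.
\end{lem}
\begin{proof}
We treat two sets directly. In $E_6/A_1^3$, the root $2d$ is unlinked with $e_i$, and $e_i+d$ is unlinked with $e_j+d$ for $i\ne j$. So $d\perp e_i$ and $(e_i,e_j)=-|d|^2$, which fixes the form up to scale. In $E_7/A_2^2$, the root $e_i-e_j$ is unlinked with $e_l$ and with $d$ for distinct $i,j,l$, and $e_1+d$ is unlinked with $e_1-d$. This again fixes the form up to scale.

The other sets of rank three are given by the following sets $J$ of nodes:
\[
\begin{array}{ll}
F_4: & \{1\},\ \{4\};\\
E_7: & \{1,2,6,7\};\\
E_8: & \{1,2,5,7,8\},\ \{1,2,3,7,8\},\ \{1,2,6,7,8\},\ \{1,3,6,7,8\},\ \{1,2,3,4,8\}.
\end{array}
\]
Their types are $A_1$, $\tilde A_1$; $A_1^2A_2$; and $A_1^3A_2$, $A_1A_2^2$, $A_1^2A_3$, $A_2A_3$, $A_1A_4$. In each case, adding any of the three remaining nodes gives one of the nine rigid sets of Table \ref{tab}. So Lemma \ref{three} applies.

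For $n\ge4$ we use Lemma \ref{three} inductively. It applies at once to $F_4$.

For $E_8$, every quotient of rank three other than $E_8/A_5$ is rigid. Let $|J|=4$. If $J$ is disconnected, at most one of the other four nodes extends it to $A_5$. If $J$ has type $D_4$, or is the representative $\{1,2,3,4\}$ of type $A_4$, none does. So all quotients of $E_8$ of rank four are rigid, and then so are those of higher rank.

For $E_7$ and $E_6$ we use the following roots, in the order listed:
\[
\begin{array}{l|l|l|l}
R & J & \text{three roots} & \text{resulting types}\\ \hline
E_7/(A_1^3)' & \{1,2,7\} & \alpha_3,\ \alpha_4,\ \alpha_6 & A_1^2A_2\\
E_7/A_1A_2 & \{2,6,7\} & \alpha_1,\ \alpha_3,\ \alpha_4 & A_1^2A_2,\ A_2^2\\
E_7/A_1^2 & \{1,2\} & \alpha_5,\ \alpha_6,\ \alpha_7 & A_1^3\\
E_7/A_2 & \{6,7\} & \alpha_1,\ \alpha_2,\ \alpha_3 & A_1A_2\\
E_6/A_1^2 & \{1,6\} & \alpha_2,\ \alpha_4,\ \alpha_2+\alpha_4 & A_1^3\\
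E_6/A_1 & \{1\} & \alpha_2,\ \alpha_5,\ \alpha_6 & A_1^2
\end{array}
\]
Finally, for $E_7/A_1$, $E_7$ and $E_6$ in turn, every restriction along one root is rigid.
\end{proof}

\begin{lem}\label{dimh}
For every admissible form, $\dim\MM(R)\le2$ in group (b), and $\dim\MM(R)=1$ in groups (c) and (d).
\end{lem}
\begin{proof}
By Lemma \ref{inj}, $\MM(R)$ embeds in the corresponding space for any restriction of rank two. In group (b) we use $F_4/A_1\tilde A_1$. In groups (c) and (d), $J$ is conjugate to a subset of one of the following:
\begin{gather*}
A_1^2A_2\ \text{ in }E_6;\qquad A_1A_2^2,\ A_1A_4\ \text{ in }E_7;\\
A_1^2A_2^2,\ A_1A_2A_3,\ A_1^2A_4,\ A_6\ \text{ in }E_8.
\end{gather*}
Now apply Lemma \ref{dim2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed systems and their restrictions are trigonometric $\vee$-systems by Proposition \ref{exist} and Lemma \ref{res}. We saw after Theorem \ref{cm} that restriction preserves irreducibility. For the converse, by Theorems \ref{grs}, \ref{cm} and Propositions \ref{classical}, \ref{rank2}, we may assume that $R$ lies in group (b), (c) or (d).

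In group (d), Lemmas \ref{rigid} and \ref{dimh} show that $c$ is unique up to scale. So $(R,c)$ is equivalent to a restriction of $E_6$, $E_7$ or $E_8$.

In group (b) the form is the standard one. The restriction of $c$ to $F_4/A_1\tilde A_1$ agrees with that of $F_4(p,q)$ for some $p,q>0$, by the proof of Proposition \ref{rank2}. By Lemma \ref{inj}, $c$ itself comes from $F_4(p,q)$.

In group (c) we have the following unlinked pairs, where $\{i,j,l\}=\{1,2,3\}$ and bars denote images in the restriction:
\[
\begin{array}{ll}
AA_4: & \{e_i-e_j,\ d_a-d_b\},\ \{e_i-e_j,\ e_l+d_1\};\\
AB_4: & \{e_i,\ e_4\},\ \{e_i,\ e_j\pm e_l\},\ \{e_i+e_j,\ e_i-e_j\};\\
G_3: & \{e_i,\ 2d\},\ \{e_i-e_j,\ e_l\};\\
AB_4/(e_1-e_2): & \{2\bar e_1,\ e_3\},\ \{2\bar e_1,\ e_4\},\ \{e_3,\ e_4\},\ \{\bar e_1+e_3,\ \bar e_1+\frac12(e_4-e_3)\};\\
AA_4/(d_2-d_3): & \{e_i-e_j,\ \bar d_1-\bar d_2\},\ \{e_i-e_j,\ e_l+\bar d_1\}.
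\end{array}
\]
Their orthogonality forces the form to be, up to scale, the one from Section \ref{sn.fam} for some $k>0$. By Proposition \ref{exist} and Lemmas \ref{res} and \ref{dimh}, $c$ is proportional to the multiplicity function of the family, or to its restriction. Positivity of $c$ puts $k$ in the stated range. For the two restrictions, this is seen on the roots $2\bar e_1$, $e_4$ and on the roots $e_i-e_j$, $\bar d_1-\bar d_2$ respectively.

Finally, a non-classical $R$ of rank at least five lies in group (d). There are $2$, $4$ and $7$ such quotients of $E_6$, $E_7$ and $E_8$ respectively, all of rank at most eight.
\end{proof}

\section{Trigonometric solutions of the WDVV equations}\label{sn.sol}
In this section $(\cdot,\cdot)$ is again dual to the canonical form $G$, and we use $G$ to identify $V$ with $E$. Put $|\alpha\wedge\beta|^2=|\alpha|^2|\beta|^2-(\alpha,\beta)^2$ and
\begin{equation}\label{mu}
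\mu=\frac1{n(n-1)}\sum_{\alpha,\beta\in R_+}c(\alpha)c(\beta)(\alpha,\beta)\,|\alpha\wedge\beta|^2.
\end{equation}
For $A_n(m)$ we take $V=\{x\in\RR^{n+1}:\sum m_ix_i=0\}$ and $M=\sum m_i$. Then $G(x,x)=M\sum m_ix_i^2$.

\begin{thm}\label{sol}
Let $(R,c)$ be an irreducible configuration of rank $n\ge2$, and let $K$ be a cubic form for which $\eta$ is non-degenerate. The function (\ref{ansatz}) solves the WDVV equations if and only if $(R,c)$ is one of the systems of Theorem \ref{main} and an invertible substitution $y\mapsto\lambda y+\ell(x)$, with $\ell$ linear, brings $K$ to the following form. If $R$ is not of type $A_n$, then
\begin{equation}\label{K1}
K=\frac12yG(x,x)-\frac{y^3}{6\mu},
\end{equation}
where $\mu>0$ for every system in Theorem \ref{main}. If $(R,c)=A_n(m)$, then
\begin{equation}\label{K2}
K=\frac12yG(x,x)+\frac{M^4y^3}{6(t^2-M^2)}+\frac t6\sum_{i=0}^nm_ix_i^3,\qquad t\in\CC\setminus\{\pm M\}.
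\end{equation}
\end{thm}

Call a cubic form $T$ on $V$ \emph{quasi-invariant} if $\partial_\alpha T$ vanishes on $\ker\alpha$ for all $\alpha\in R$. Our first lemma extends the analysis of poles in \cite{F,AF} to arbitrary $K$.

\begin{lem}\label{nec}
If (\ref{ansatz}) solves (\ref{wdvv}), then $(R,c)$ is a trigonometric $\vee$-system. After a substitution as in Theorem \ref{sol},
\begin{equation}\label{K3}
K=\frac a6y^3+\frac12yG(x,x)+T(x),
\end{equation}
where $a\ne0$ and $T$ is quasi-invariant.
\end{lem}
\begin{proof}
Let $B$ be the restriction of $\eta^{-1}$ to $E\otimes\CC$, the annihilator of $\partial_y$. Fix $\alpha\in R$, a vector $z\in V$ with $\alpha(z)=1$, and a generic $v\in\ker\alpha$. Write $F_{vz}$ for the covector $d(\partial_v\partial_zF)$. The WDVV equations give
\[
\eta^{-1}(F_{vv},F_{zz})=\eta^{-1}(F_{vz},F_{vz}).
\]
Along the hyperplane $\alpha(x)=\pi ik$, $k\in\ZZ$, the covectors $F_{vv}$ and $F_{vz}$ have no pole. The covector $F_{zz}$ has a simple pole whose residue is a positive multiple of $\alpha$. So $\eta^{-1}(F_{vv},\alpha)=0$ on all these hyperplanes, that is,
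\begin{equation}\label{resid}
\eta^{-1}(K_{vv},\alpha)+\sum_{S}\sigma_S\,\beta_S(v)^2\coth\beta_S(x)=0.
\end{equation}
Here $S$ runs over the $\alpha$-strings which are positive on $v$, $\beta_S$ is any element of $S$, and $\sigma_S=\sum_{\beta\in S}c(\beta)B(\alpha,\beta)$.

Suppose that some $\sigma_S\ne0$, and let $b$ be the least value of $\beta_S(v)$ over such strings. Put $x=sv+\pi ikz$ and let $s\to+\infty$. The coefficient of $e^{-2bs}$ in (\ref{resid}) gives
\[
\sum_{S:\ \beta_S(v)=b}\sigma_Se^{-2\pi ik\beta_S(z)}=0\qquad\text{for all }k\in\ZZ.
\]
As $v$ is generic, the $\beta_S$ in this sum differ by multiples of $\alpha$. These multiples are not integers, since the strings are distinct. So the numbers $e^{-2\pi i\beta_S(z)}$ are distinct, and all these $\sigma_S$ vanish, a contradiction.

Thus (\ref{S}) holds for $B$. Also $B\ne0$, because a non-degenerate form in dimension $n+1\ge3$ does not vanish on a hyperplane. By Lemma \ref{form}, $B$ is a non-zero multiple of $(\cdot,\cdot)$, and $(R,c)$ is a trigonometric $\vee$-system. Since $B$ is non-degenerate, $\eta(\partial_y,\partial_y)\ne0$. We may therefore shift $y$ so that $V$ is $\eta$-orthogonal to $\partial_y$, and rescale $y$ so that $\eta|_V=G$. This gives (\ref{K3}). Equation (\ref{resid}) now reads $\partial_v^2\partial_\alpha T=0$, so $T$ is quasi-invariant.
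\end{proof}

In the next three lemmas, $(R,c)$ is an irreducible trigonometric $\vee$-system of rank $n\ge2$. A \emph{flat} is an intersection of hyperplanes $\ker\alpha$.

\begin{lem}\label{cubic}
The quasi-invariant cubic forms for $A_n(m)$ are the multiples of $\sum m_ix_i^3$. If $R$ is not of type $A_n$, the only such form is zero.
\end{lem}
\begin{proof}
Quasi-invariance means that $\nabla T$ is tangent to each $\ker\alpha$. It is then tangent to every flat, so the property passes to restrictions.

For $A_n(m)$, the form $\sum m_ix_i^3$ is clearly quasi-invariant. Conversely, let $\nabla T=(q_0,\dots,q_n)$. By the standard basis of vector fields tangent to the braid arrangement \cite{OT},
\[
q_i-q_j=\kappa(x_i^2-x_j^2)+\ell(x)(x_i-x_j)
\]
for a constant $\kappa$ and a linear form $\ell$. After subtracting a multiple of $\sum m_ix_i^3$ from $T$, we have $\nabla T=\ell(x)x$. For $n\ge2$ this is a gradient only if $\ell=0$.

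Let $R$ not be of type $A_n$. If $n=2$, there are at least four lines $\ker\alpha$, and the cubic $\det(x,\nabla T)$ vanishes on each. So it is zero. Thus $T$ is invariant under rotations and odd, and hence $T=0$.

If $n\ge3$, we claim that two non-collinear roots $\alpha,\alpha'$ give restrictions not of type $A$. Write $R=\Phi/J$. If the highest root has a coefficient at least $2$ at a node outside $J$, take two other nodes outside $J$. That coefficient survives restriction, whereas in type $A$ all coefficients in a basis of roots are $0$ or $\pm1$. Otherwise $\Phi$ has type $D$ and the nodes outside $J$ are its three ends. Then $R$ is the root set of $D_3(k_1,k_2,k_3)$, and we take $e_1,e_2$. By induction, $T$ vanishes on $\ker\alpha$ and $\ker\alpha'$. So do its normal derivatives. Hence $\alpha^2\alpha'^2$ divides $T$, and $T=0$.
\end{proof}

For $u\in V$ let $C_u$ be the Hessian operator of $\partial_u\big(T+\sum_{\alpha\in R_+}c(\alpha)f(\alpha(x))\big)$. Thus
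\[
C_u=T_u+\sum_{\alpha\in R_+}c(\alpha)\,\alpha(u)\coth\alpha(x)\ \alpha\otimes\alpha.
\]
We identify $u\wedge v$ with the operator $w\mapsto(v,w)u-(u,w)v$.

\begin{lem}\label{curv}
If $T$ is quasi-invariant, there is a constant $\mu_T$ such that $[C_u,C_v]=\mu_T\,u\wedge v$ for all $u,v$.
\end{lem}
\begin{proof}
Put $\Omega(u\wedge v)=[C_u,C_v]$. As $R$ generates a lattice, $\Omega$ is a rational function on the torus with characters $e^{2\gamma(x)}$, $\gamma\in\ZZ R$. Terms with collinear roots commute, so its pole along $\alpha(x)=\pi ik$ is at most simple. The residue is a multiple of
\[
\alpha(u)[\alpha\otimes\alpha,C'_v]-\alpha(v)[\alpha\otimes\alpha,C'_u],
\]
where $C'$ omits the roots collinear to $\alpha$. Let $v,w\in\ker\alpha$. On this hyperplane, $\beta(v)\beta(w)\coth\beta(x)$ is constant along each $\alpha$-string. So (\ref{S}) and quasi-invariance give $(C'_v\alpha,w)=0$. Thus $\alpha$ is an eigenvector of the symmetric operator $C'_v$, and the residue vanishes. It follows that $\Omega$ is a Laurent polynomial. It is bounded along generic real rays, so it is constant.

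This proves the lemma for $n=2$. For $n\ge3$, consider the Jacobi identity
\[
[C_z,\Omega(u\wedge v)]+[C_u,\Omega(v\wedge z)]+[C_v,\Omega(z\wedge u)]=0
\]
with $u,v\in\ker\alpha$ and $\alpha(z)=1$. Its residue along $\ker\alpha$ gives $[\alpha\otimes\alpha,\Omega(u\wedge v)]=0$. As $\Omega(u\wedge v)$ is skew, it annihilates $\alpha$. So $\Omega$ preserves $\Lambda^2\ker\alpha$, and hence $\Lambda^2X$ for every flat $X$ (after complexification).

Let $\dim X=3$. Under an isomorphism $\Lambda^2X\cong X^*$ given by a volume form, every root of the restriction to $X$ is an eigenvector of $\Omega$. This restriction is irreducible, so $\Omega$ is a scalar on $\Lambda^2X$. Now let $\omega_1,\dots,\omega_n$ be dual to a basis of roots. Any three of these vectors span a flat. So all $\omega_i\wedge\omega_j$ are eigenvectors of $\Omega$ with the same eigenvalue.
\end{proof}

\begin{lem}\label{pos}
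We have $\mu_0=\mu>0$. For $A_n(m)$ and $T=\frac t6\sum m_ix_i^3$, we have $\mu_T=(M^2-t^2)/M^4$.
\end{lem}
\begin{proof}
Let $T=0$, and let $x$ tend to infinity so that $\coth\alpha(x)\to1$ on $R_+$. Then
\[
[C_u,C_v]=\frac12\sum_{\alpha,\beta\in R_+}c(\alpha)c(\beta)(\alpha,\beta)\big(\alpha(u)\beta(v)-\alpha(v)\beta(u)\big)\,\alpha\wedge\beta.
\]
Taking the trace on $\Lambda^2V$ gives $\mu_0=\mu$.

In (\ref{mu}), fix $\alpha$ and group the $\beta$ into $\alpha$-strings $S$. The factor $|\alpha\wedge\beta|^2$ is constant on $S$, and $S\cap R_+$ is a final segment of $S$. Along $S$ the terms of (\ref{S}) pass from negative to positive and sum to zero. So the sum over a final segment is non-negative, and it is positive if the segment is proper and non-empty. Such a segment occurs: by irreducibility and Lemma \ref{obtuse}, some $\alpha\in R_+$ is a sum of two non-collinear positive roots. Hence $\mu>0$.

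For $A_n(m)$ we now have $(e_i,e_j)=\delta_{ij}/(Mm_i)$. The three roots with indices in $\{i,j,l\}$ contribute $2(m_i+m_j+m_l)/M^3$ to the sum in (\ref{mu}), so $\mu=M^{-2}$. The part of $[C_u,C_v]$ which is linear in $T$ is odd in $x$, so it vanishes by Lemma \ref{curv}. Finally, $T_uv$ has components $\frac tM\big(u_iv_i-G(u,v)/M^2\big)$. This gives $[T_u,T_v]=-t^2M^{-4}\,u\wedge v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sol}]
By Lemma \ref{nec} and Theorem \ref{main}, we may assume that $(R,c)$ is in the list and that $K$ has the form (\ref{K3}). The WDVV equations express the associativity of the product with identity $\partial_y$ and
\[
u\cdot v=C_uv+a^{-1}(u,v)\,\partial_y,\qquad u,v\in V.
\]
Since $u\cdot(v\cdot w)-v\cdot(u\cdot w)=\big([C_u,C_v]+a^{-1}u\wedge v\big)w$, Lemma \ref{curv} shows that they hold exactly when $a\mu_T=-1$. Lemmas \ref{cubic} and \ref{pos} now give (\ref{K1}) and (\ref{K2}).
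\end{proof}

For $AA_4(k)$, formula (\ref{mu}) gives $\mu=k/(6(k+1)^2)$, and $G=2(k+1)\sum(x_i^2+z_i^2/k)$. Replacing $y$ by $y/(k+1)$ in (\ref{K1}) yields the solution (\ref{eg}).

\begin{rmk}
The solutions (\ref{K2}) are those of \cite[Theorem 4.1]{FKS}. To see this, choose $b$ with $Mb^2+2tb+M=0$, so that $(bM+t)^2=t^2-M^2$. Then take the three parameters of that theorem to be $-2b/M$, $b$, $t$, and its coordinates to be $y_i=x_i+My/(bM+t)$. Generic solutions of type $BC_n$ are Legendre transforms of rational solutions of type $B_{n+1}$, by \cite[Theorem 5.3]{FKS}. Theorems \ref{main} and \ref{sol} show that for $n\ge9$ the $A_n$- and $BC_n$-type families studied there contain every irreducible solution (\ref{ansatz}) with positive multiplicities.
\end{rmk}

\end{document}
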